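\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\mesh}{mesh}

\title[Shadowing on a single chain component]{Shadowing on a Single Chain Component: Smooth Realizations and Prescribed Entropy}
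\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oprocha and Rego produced dense families of manifold homeomorphisms having a chain component $D$ of shadowable points, such that neither $D$ nor the nearby components have intrinsic shadowing. We show that, densely on every compact manifold of dimension at least two, $D$ can be the whole set of shadowable points while no chain component at all has intrinsic shadowing. Moreover, $D$ can be minimal with any prescribed finite entropy. On closed smooth manifolds the same separation occurs for a $C^0$-dense set of $C^\infty$ diffeomorphisms, with $D$ of positive entropy from dimension three on. For $C^{1+\alpha}$ surface diffeomorphisms, positive entropy is impossible. This answers two of their questions.
\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism $f$ has the shadowing property if its accurate pseudo-orbits stay close to true orbits. Morales \cite{Mo} localized this notion by considering only the pseudo-orbits through a given point. This leads to the set $\Sh(f)$ of shadowable points and to its forward version $\Sh^+(f)$.

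A chain component may consist of shadowable points although the restricted map has no shadowing, because the tracing orbits may lie outside the component. Koropecki and Pujals \cite{KP} constructed a smooth surface diffeomorphism with the shadowing property that has an aperiodic class, an invariant circle with an irrational rotation. A zero-dimensional example of a component without shadowing is due to Kawaguchi \cite[\S6]{Kaw}. In both examples the whole system has shadowing.

The main theorem of Oprocha and Rego \cite{OR} removes this feature. On a compact manifold of dimension at least two, it gives a $C^0$-dense set of homeomorphisms $f$ without shadowing that have a transitive chain component $D\subset\Sh(f)$, such that the restrictions of $f$ to $D$ and to all components meeting some neighborhood of $D$ fail shadowing. The entropy of $D$ is positive in dimension at least three and zero in dimension two. They ask whether positive entropy is possible on surfaces \cite[Problem~2]{OR}, and whether the examples can be differentiable \cite[Problem~3]{OR}. Their theorem also leaves $f$ uncontrolled away from $D$. We therefore ask: \emph{can all the shadowing of a map be carried by one component that has no intrinsic shadowing, and with what regularity and entropy?}

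We say that $f$ \emph{localizes shadowing on $D$} if:
\begin{enumerate}
\item $D$ is a transitive chain component and $\Sh(f)=\Sh^+(f)=D$;
\item for no chain component $C$, including $C=D$, does $f|_C$ have the shadowing property.
\end{enumerate}
In particular, such an $f$ does not have the shadowing property.

\begin{mainthm}\label{A}
Let $M$ be a compact topological manifold of dimension at least two, possibly with boundary, and let $\kappa\in[0,\infty)$. There is a $C^0$-dense set of $f\in\Homeo(M)$ that localize shadowing on a minimal set $D$ with $\htop(f|_D)=\kappa$. Moreover, $f$ has finite entropy on an invariant neighborhood of $D$.
\end{mainthm}

This strengthens each of the three numbered conclusions of the theorem of \cite{OR}, and solves Problem~2 of that paper. The next result solves Problem~3.

\begin{mainthm}\label{B}
Let $M$ be a closed smooth manifold of dimension $n\ge2$. Each of the following families is $C^0$-dense in $\Diff^\infty(M)$:
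\begin{enumerate}
\item the diffeomorphisms that localize shadowing on a minimal set which is a finite union of circles;
\item if $n\ge3$, the diffeomorphisms that localize shadowing on a set of positive entropy.
\end{enumerate}
\end{mainthm}

For $n\le3$ these families are also dense in $\Homeo(M)$, by \cite{Mu}. They cannot be $C^1$-dense in general, since structurally stable diffeomorphisms have shadowing. One might hope that item (2) holds for $n=2$ as well. It does not.

\begin{mainthm}\label{C}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a closed surface, $\alpha>0$, and let $C$ be a chain component meeting $\Sh^+(f)$. If $\htop(f|_C)>0$, then $f|_C$ has the shadowing property.
\end{mainthm}

The dependence on dimension and regularity is thus determined, apart from one case that we do not settle: positive entropy for $C^1$ surface diffeomorphisms.

As in \cite{OR}, we insert a local block into a periodic ball, and we confine pseudo-orbits by alternating attracting and repelling barriers. The blocks are different, and neither the Denjoy--Rees technique nor entropy gaps are used. The first block follows the idea of Koropecki and Pujals: a Liouville circle is traced by horseshoes on nearby annuli. The second is a limit of periodic discs, in the tradition of Anosov--Katok \cite{AK} and Rees \cite{Re}. The third starts from the sphere quotient of a toral automorphism, as in \cite{Ka79}. We blow up its singular points, which destroys shadowing, and show that $C^\infty$-small perturbations restore tracing. A separate global argument makes every other chain component contain a ball of periodic points.

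Section~\ref{s:prel} fixes notation, and Section~\ref{s:crit} gives a criterion for localization. Part~I constructs the blocks and proves Theorems~\ref{A} and~\ref{B}. Part~II proves Theorem~\ref{C}.

\section{Preliminaries}\label{s:prel}

\subsection{Chains and shadowing}

Let $f$ be a homeomorphism of a compact metric space $(M,d)$. A sequence with $d(f(x_i),x_{i+1})\le\delta$ is a \emph{$\delta$-pseudo-orbit}. A finite one is a \emph{$\delta$-chain}, and a closed chain is a \emph{$\delta$-cycle}. The sequence is \emph{$\eps$-traced} by $z$ if $d(f^i(z),x_i)\le\eps$ for all $i$. We write $x\in\Sh(f)$, respectively $x\in\Sh^+(f)$, if for every $\eps$ there is $\delta$ such that every two-sided, respectively forward, $\delta$-pseudo-orbit with $x_0=x$ is $\eps$-traced. Thus $\Sh(f)\subset\Sh^+(f)$.

A compact invariant set $K$ has \emph{ambient shadowing} if for every $\eps$ there is $\delta$ such that every $\delta$-chain in $K$ is $\eps$-traced by a point of $M$. It has \emph{intrinsic shadowing} if that point can be taken in $K$. By compactness, chains may be replaced here by infinite pseudo-orbits.

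We write $CR(f)$ for the chain recurrent set, and use the following standard facts. The restriction of $f$ to a chain component is chain transitive. Every chain transitive set, and every $\omega$-limit set, lies in one component. A compact connected invariant set with dense recurrent points is chain transitive; this applies to a compact connected region on which $f$ preserves area. Chains and components are defined in the same way for continuous maps.

If $M$ is a manifold, a \emph{spot} of period $q$ is a closed coordinate ball $B\subset\interior M$ such that $B,\dots,f^{q-1}(B)$ are disjoint and $f^q|_B=\id$. The union $\widehat B$ of these balls is its \emph{cycle}. A component that meets $\widehat B$ contains it.

\subsection{Results used}

\begin{itemize}
\item[(R1)] On a closed smooth manifold, the Axiom~A diffeomorphisms satisfying strong transversality are $C^0$-dense in $\Diff^\infty$ \cite{Shub}. Their chain components are finitely many basic sets. In each of these, the stable set and the unstable set of any periodic orbit are dense.
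\item[(R2)] Let $F$ be a uniform limit of homeomorphisms of a compact metric space $M$. Then the projection $\varprojlim(M,F)\to M$ is a uniform limit of homeomorphisms \cite{Br,An}. The chain components of the natural extension are the inverse limits of those of $F$ \cite[Lemma~3.2]{Kaw}.
\item[(R3)] If $p\in\interior M$ is periodic, then composing with a homeomorphism supported arbitrarily near $p$ produces a spot arbitrarily near $p$ \cite[\S4.6]{OR}. Indeed, by the stable homeomorphism theorem \cite{Ki,Qu}, the germ of the return map can be changed into the identity or a reflection.
\item[(R4)] For a $C^{1+\alpha}$ diffeomorphism of a closed surface, the support of an ergodic measure of positive entropy lies in the homoclinic class of a hyperbolic periodic orbit, and this class is transitive \cite{Ka80}, \cite[\S2]{BCS}.
\end{itemize}

\section{Shadowable points and confining sets}\label{s:crit}

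Call a chain component \emph{obstructed} if it does not have ambient shadowing. It then has no intrinsic shadowing either.

\begin{lemma}\label{l:drift}
\begin{enumerate}
\item A component that meets a spot is obstructed.
\item Suppose $f(y,t)=(g(y),t)$ on an invariant subset $Y\times I$, where $I$ is a nondegenerate compact interval and $Y\times\interior I$ is open in $M$. Then every minimal subset of $Y\times I$ lies in an obstructed component.
\end{enumerate}
\end{lemma}

\begin{proof}
In (2) the minimal set is $Y_0\times\{t_0\}$, and its component contains the chain transitive set $Y_0\times I$. Fix $[t_1,t_2]\subset\interior I$ with $t_1<t_2$. There are arbitrarily fine chains in $Y_0\times[t_1,t_2]$ from level $t_1$ to level $t_2$. An orbit close to such a chain stays in $Y\times I$, so its level is constant. Hence it cannot be close at both ends. For (1), use chains that drift between two fixed interior points of the spot; all nearby orbits are periodic with the period of the spot.
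\end{proof}

The next lemma is a form of the propagation argument in \cite[\S3]{OR}.

\begin{lemma}\label{l:prop}
If $x\in\Sh^+(f)$, then the component containing $\omega(x)$ has ambient shadowing.
\end{lemma}

\begin{proof}
Every $\delta$-chain in that component is the final part of a $\delta$-chain starting at $x$.
\end{proof}

A compact invariant set $D$ is \emph{confining} if for each neighborhood $U$ of $D$ there is $\delta>0$ such that every two-sided $\delta$-pseudo-orbit meeting $D$ lies in $U$. This holds if $D$ has arbitrarily small neighborhoods $U$ with $f(\overline U)\subset\interior U$, and arbitrarily small ones with $f^{-1}(\overline U)\subset\interior U$. A transitive confining set is a chain component. We consider four conditions:
\begin{itemize}
\item[(B1)] $f|_D$ is transitive and does not have the shadowing property;
\item[(B2)] $D$ is confining;
\item[(B3)] $D$ has ambient shadowing;
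\item[(B4)] every minimal set disjoint from $D$ lies in an obstructed component.
\end{itemize}

\begin{proposition}\label{p:crit}
If \textup{(B1)--(B4)} hold, then $f$ localizes shadowing on $D$.
\end{proposition}

\begin{proof}
The set $D$ is a component. Every other component contains a minimal set, and so is obstructed. By (B2), a fine pseudo-orbit through $D$ is uniformly close to a fine pseudo-orbit in $D$. Hence (B3) gives $D\subset\Sh(f)$.

If $x\in\Sh^+(f)$, then $\omega(x)\subset D$ by Lemma~\ref{l:prop}. So $x$ lies on arbitrarily fine pseudo-orbits that meet $D$, and (B2) gives $x\in D$.
\end{proof}

\section{Part I: Realization and density}

\subsection{Blocks and change of dimension}

\begin{definition}
An \emph{$n$-dimensional block} is a pair $(L,D)$ satisfying (B1)--(B4), where $L$ is a homeomorphism of $\bbS^n=\R^n\cup\{\infty\}$ supported in an open ball of $\R^n$ that contains $D$. It is \emph{smooth} if $L$ is a $C^\infty$ diffeomorphism. A \emph{pre-block} is defined like a smooth two-dimensional block, with (B3) replaced by:
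\begin{itemize}
\item[(B3$'$)] for every $\eps>0$ there are diffeomorphisms $\varphi$, arbitrarily $C^\infty$-close to $\id$ and supported in the $\eps$-neighborhood of $D$, such that for some $\delta=\delta(\varphi)>0$ every $\delta$-chain of $L$ in $D$ is $\eps$-traced by an orbit of $\varphi\circ L$.
\end{itemize}
\end{definition}

Put $I_k=[4^{-k},2\cdot4^{-k}]$ for $k\ge1$. Fix an odd increasing $C^\infty$ diffeomorphism $\gamma$ of $\R$ with the following properties:
\begin{itemize}
\item its fixed set in $[0,\infty)$ is $\{0\}\cup\bigcup_kI_k\cup[1,\infty)$;
\item $\gamma-\id$ has alternating signs on consecutive gaps of this set, and is flat at $0$.
\end{itemize}
The alternation makes $\{0\}$ confining for $\gamma$.

\begin{lemma}\label{l:raise}
Let $(G,D)$ be a two-dimensional block or a pre-block, and let $n\ge3$. There is an $n$-dimensional block $(L,D\times\{0\})$ with $L(x,0)=(G(x),0)$. It is smooth if $G$ is smooth. If $(G,D)$ is a block, one can take $\htop(L)=\htop(G)$.
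\end{lemma}

\begin{proof}
Assume that $G$ is supported in the open unit disc. Choose $\varphi_k$ from (B3$'$) with $\eps=1/k$; for a block take $\varphi_k=\id$. Let $\chi_k$ be bump functions with disjoint supports in $(0,3/4)$, equal to $1$ on $I_k$. Put
\[
G_t=\Bigl(\id+\sum_k\chi_k(t)(\varphi_k-\id)\Bigr)\circ G,\qquad 0\le t\le 3/4.
\]
If the $\varphi_k$ tend to $\id$ fast enough, then $G_t$ is a smooth family with $G_t-G$ flat at $t=0$. Discarding finitely many $\varphi_k$ if needed, all $G_t$ are supported in the unit disc. Continue the family by an isotopy supported in that disc, so that $G_t=\id$ for $t\ge1$. This is possible by the Alexander trick, or by Smale's theorem \cite{Sm} in the smooth case.

For $y\in\R^{n-2}$ let $\Gamma(y)=\gamma(|y|)y/|y|$, with $\Gamma(0)=0$. Let $b\colon\R^2\to[0,1]$ be smooth, equal to $1$ for $|x|\le2$, and vanishing exactly for $|x|\ge3$. Define
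\[
L(x,y)=\bigl(G_{|y|}(x),\ y+b(x)(\Gamma(y)-y)\bigr).
\]
Since $b\circ G_t=b$, this map is the composition of two fibred homeomorphisms, which are diffeomorphisms in the smooth case. It has compact support.

Condition (B1) is inherited. On a level $|y|\in I_k$ the map is $\varphi_kG\times\id$, which gives (B3).

For (B2), take a fine pseudo-orbit $(x_i,y_i)$ through $D\times\{0\}$. As long as $x_i$ is near $D$, the $y_i$ form a fine pseudo-orbit of $\Gamma$, and so they stay small. As long as $y_i$ is small, the $x_i$ form a fine pseudo-orbit of $G$, and so they stay near $D$. Induction in both time directions gives (B2).

The function $|y|$ is monotone along each orbit, so $y$ is constant on a minimal set $Y$. There are three cases.
\begin{itemize}
\item If $b=0$ or $|y|\ge1$ on $Y$, then $Y$ lies in a connected set of fixed points that contains a spot.
\item If $|y|\in I_k$, then Lemma~\ref{l:drift}(2) applies.
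\item Otherwise $Y=Y_0\times\{0\}$. If $Y_0\cap D=\emptyset$, let $C$ be its obstructed $G$-component. If $\infty\in C$, then $Y$ is chain related to a spot. If not, the first coordinate of $L$ equals $G(x)$ near $C\times\{0\}$, because the supports of the $\varphi_k$ shrink to $D$. Tracing orbits for $L$ would then project to tracing orbits for $G$.
\end{itemize}
This proves (B4). Finally, $y$ is almost everywhere constant for each ergodic measure. When all $\varphi_k=\id$, such a measure comes from $G$ or from the identity, which gives the entropy statement.
\end{proof}

\subsection{A smooth block in dimension two}

Write $\bbS^1=\R/\Z$ and $R_\alpha(\theta,t)=(\theta+\alpha,t)$.

\begin{lemma}\label{l:slow}
Let $I$ be a nondegenerate compact interval, $q\ge1$ and $\eps>0$. Arbitrarily $C^\infty$-close to $\id$ there is an area-preserving diffeomorphism $g$, supported in $\bbS^1\times\interior I$ and commuting with $R_{1/q}$, with the following property. For some $\delta>0$, every sequence in $\bbS^1$ with $d(\theta_i,\theta_{i+1})\le\delta$ is $\eps$-traced by the angular coordinates of an orbit of $g$.
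\end{lemma}

\begin{proof}
Take a multiple $Q$ of $q$ with $3/Q<\eps/2$, and a point $t_0\in\interior I$. Consider the Hamiltonian
\[
\chi(t)\bigl(\tfrac12(t-t_0)^2+c\cos2\pi Q\theta\bigr),
\]
where $\chi$ is a bump function in $\interior I$, equal to $1$ near $t_0$, and $c>0$ is small. Its flow has saddles $s_j=(j/Q,t_0)$. Consecutive saddles are joined in both directions by connections lying over the arc between them.

Take the map of this flow for a very short time. Choose one point on each connection, equivariantly under $R_{1/Q}$. Compose with a small equivariant area-preserving map, supported very near these points, that fixes them and slightly rotates their tangent planes. Their orbits become transverse heteroclinic orbits of the resulting map $g$. Together with the saddles they form a hyperbolic set $\Lambda$.

By the shadowing lemma there is $\eta$ such that $\eta$-chains in $\Lambda$ are $\eps/2$-traced. There is $T$ such that each $s_j$ is joined to each of $s_{j-1},s_j,s_{j+1}$ by an $\eta$-chain in $\Lambda$ with exactly $T$ steps, lying over the corresponding arc.

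Let $\delta<1/(QT)$, lift the sequence $(\theta_i)$ to $\R$, and put $j_m=\lfloor Q\theta_{mT}\rfloor$. Then $|j_{m+1}-j_m|\le1$. The chains from $s_{j_m}$ to $s_{j_{m+1}}$ concatenate to an $\eta$-chain whose angles are within $3/Q$ of the $\theta_i$. Trace this chain.
\end{proof}

\begin{proposition}\label{p:circle}
There is a smooth two-dimensional block $(L,D)$ in which $L|_D$ is an irrational rotation of a circle.
\end{proposition}

\begin{proof}
We choose rationals $\alpha_k$ and maps $g_k$ alternately. Given $\alpha_k$, Lemma~\ref{l:slow} with $I=I_k$ and $\eps=1/k$ gives a map $g_k$ commuting with $R_{\alpha_k}$, and a constant $\delta_k$. Choose the later rationals so that their limit $\alpha$ is irrational and $|\alpha-\alpha_k|<\delta_k/2$. The maps $g_k$ and the numbers $\alpha_k$ may converge as fast as we wish.

Hence there is a smooth even function $\alpha(t)$ with $\alpha(0)=\alpha$, equal to $\alpha_k$ on $I_k$ and to $0$ for $t\ge1$, such that
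\[
L=R_{\alpha_k}\circ g_k\ \text{ on }\bbS^1\times I_k,\qquad
L(\theta,t)=(\theta+\alpha(t),\gamma(t))\ \text{ elsewhere}
\]
is a $C^\infty$ diffeomorphism. Embed $\bbS^1\times[-2,2]$ in the plane, extend by the identity, and put $D=\bbS^1\times\{0\}$.

Conditions (B1) and (B2) are clear. If $(\theta_i)$ is a $\delta_k/2$-chain in $D$, then $\theta_i-i\alpha_k$ has steps at most $\delta_k$. Since $L^i=R_{\alpha_k}^ig_k^i$ on $\bbS^1\times I_k$, condition (B3) follows.

A minimal set disjoint from $D$ lies in one of the two discs where $L=\id$, or in an annulus $\bbS^1\times(\pm I_k)$. On such an annulus $L$ preserves area, so the annulus lies in one component. Near its boundary $L=R_{\alpha_k}$. Lemma~\ref{l:drift} now gives (B4).
\end{proof}

\subsection{A minimal block with prescribed entropy}

\begin{proposition}\label{p:tower}
For every $\kappa\in[0,\infty)$ there is a two-dimensional block $(L,D)$ with $D$ minimal, $\htop(L|_D)=\kappa$ and $\htop(L)<\infty$. The map $L$ is a local $C^\infty$ diffeomorphism except at one point.
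\end{proposition}

\begin{proof}
\emph{Step 1: a model map.}
Fix an area-preserving diffeomorphism $g_*$ of a disc, equal to the identity near the boundary and having a subsystem conjugate to the full $2$-shift. An iterate of a map from Lemma~\ref{l:slow} will do. For $m,p\ge2$, define a diffeomorphism $\Phi_{m,p}$ of the closed unit disc as follows.

On $\frac12\le|x|\le1$ it moves points radially inward on one open ring and outward on another. It fixes the remaining points, which form three rings of positive width. On $|x|\le\frac12$ it is the identity outside two small disjoint discs.
\begin{itemize}
\item On the first disc it is a twist map, equal near the center to the rotation by $2\pi/m$. It thus permutes cyclically $m$ small disjoint discs, on which its $m$th power is the identity.
\item On the second disc it is a copy of $g_*^\ell$, where $\ell=\lceil\log_2p\rceil$. The cylinders of the resulting $2^\ell$-shift are disjoint Cantor sets. Enclose $p$ of them in disjoint smooth discs $Q_1,\dots,Q_p$. Every sequence of these discs is visited by an orbit.
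\end{itemize}
The map preserves area on $|x|\le\frac12$, and its entropy is $\ell\,\htop(g_*)$.

\emph{Step 2: induction.}
Put $\eps_k=2^{-k}$. We construct diffeomorphisms $L_k$ and smooth closed discs $\Delta_k$ such that $\Delta_k,\dots,L_k^{q_k-1}\Delta_k$ are disjoint and $L_k^{q_k}=\id$ on $\Delta_k$. On $\Delta_k$ we use the metric
\[
d_k(x,x')=\max_{0\le i<q_k}d(L_k^ix,L_k^ix').
\]
We also construct finite sets $E_k,F_k\subset\interior\Delta_k$ such that, for a fixed $c>0$:
\begin{itemize}
\item[(a)] distinct points of $E_k$ are at $d_k$-distance greater than $c$, and $\log|E_k|>\kappa q_k$;
\item[(b)] $F_k$ is $\eps_k$-dense in $(\Delta_k,d_k)$, and $|F_k|\ge2$;
\item[(c)] for $k\ge1$, we have $\log|F_k|<(\kappa+\eps_k)q_k$, and both $\Delta_k$ and $L_k^{-1}\Delta_k$ have diameter less than $\eps_k$.
\end{itemize}
Start with $L_0=\id$, $q_0=1$, the unit disc $\Delta_0$, and any suitable $E_0$, $F_0$, $c$.

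Given stage $k$, choose positively oriented coordinates $(x,y)$ on a closed rectangle in $\interior\Delta_k$. We require that its interior contain $[0,1]\times\{0\}$, and that this segment contain $E_k\cup F_k$. Choose $\beta\in(0,1)$ such that points whose coordinates differ by at most $\beta$ are $\eps_{k+1}$-close in $d_k$.

Let $m$ be large and put $N=\lfloor e^{\kappa mq_k}\rfloor+1$. By (a), $N\le|E_k|^{m-|F_k|-1}$. Choose smooth functions $u_0,\dots,u_{m-1}\colon[0,1]\to[0,1]$ as follows.
\begin{itemize}
\item The first $|F_k|$ functions are constants that run through $F_k$. The last function is also constant.
\item The others are $4N$-Lipschitz and take values in $E_k$ at the times $t_i=i/(N+1)$, $1\le i\le N$. The $N$ words so obtained are distinct.
\end{itemize}
On the disc inscribed in $[0,1]^2$, define
\[
\psi_j(s,t)=\Bigl(u_j(t)+\eta s,\ \eta\,\frac{2j+t}{2m}\Bigr),\qquad 0\le j<m.
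\]
For small $\eta>0$ these are orientation-preserving embeddings with disjoint images $\Delta^j\subset\{y\ge0\}$. In $\{y<0\}$ choose disjoint discs $Q_i'$, one inside the $\eps_k$-ball for $d_k$ about each point of $F_k$.

By the disc theorem, a diffeomorphism of the unit disc onto $\Delta_k$ takes each $Q_i$ to $Q_i'$ and conjugates $\Phi_{m,|F_k|}$ to a map $\varphi_k$ with $\varphi_k\psi_j=\psi_{j+1}$, indices modulo $m$. Extend $\varphi_k$ by the identity and set
\[
L_{k+1}=\varphi_k\circ L_k,\qquad \Delta_{k+1}=\Delta^0,\qquad q_{k+1}=mq_k.
\]
Then $d_{k+1}(\psi_0\omega,\psi_0\omega')=\max_jd_k(\psi_j\omega,\psi_j\omega')$.

For small $\eta$, the set $E_{k+1}=\{\psi_0(\frac12,t_i)\}$ satisfies (a). Let $F_{k+1}$ consist of the points $\psi_0(\frac12,t)$, with $t$ in a $\beta/(8N)$-dense subset of $(0,1)$ of at most $9N/\beta$ points. It satisfies (b) if $\eta<\beta/2$. Since $\beta$ does not depend on $m$, the first part of (c) holds for large $m$. The second part holds for small $\eta$, because $u_0$ and $u_{m-1}$ are constant and $L_{k+1}^{-1}\Delta_{k+1}=L_k^{-1}\Delta^{m-1}$. For small $\eta$ we also have:
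\begin{itemize}
\item[(d)] the $\eps_k$-ball for $d_k$ about each point of $F_k$ contains some $\Delta^j$.
\end{itemize}

\emph{Step 3: the limit.}
The discs $\Delta_k$ decrease to a point $z$, and the discs $L_k^{-1}\Delta_k$ decrease to a point $z'$. All later maps agree with $L_k$ outside $L_k^{-1}\Delta_k$ and send that disc onto $\Delta_k$. So $L_k$ converges to a homeomorphism $L$ with $L(z')=z$, which is a local diffeomorphism elsewhere.

Let $\widehat\Delta_k=\bigcup_{i<q_k}L^i\Delta_k$ and $D=\bigcap_k\widehat\Delta_k$. The metric $d_k$ is unchanged if $L_k$ is replaced by $L$. At stage $k$, the return map $L^{q_k}|_{\Delta_k}$ permutes the discs $\Delta^j$ cyclically and equals $\varphi_k$ outside their interiors. Every orbit in $D$ visits every $\Delta^j$. By (b) and (d), it is therefore $2\eps_k$-dense in $D$. Hence $D$ is minimal.

\emph{Step 4: the conditions.}
Suppose that $L|_D$ has shadowing, and take $\delta$ for the accuracy $c/4$. For large $k$, properties (a), (b) and (d) give $a_0,a_1\in D\cap\Delta_k$ with $d_k(a_0,a_1)>c/2$. Follow $a_1$ for $q_k$ steps, and then repeat forever the first $q_k$ steps of $a_0$. By (c) this is a $\delta$-pseudo-orbit when $k$ is large. A tracing point in the minimal set $D$ is recurrent for $L^{q_k}$. So its first $q_k$ iterates are $c/4$-close to those of both $a_1$ and $a_0$, a contradiction. This proves (B1).

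Circles in the two moving rings bound discs in $\Delta_k$ that contain all the $\Delta^j$. One is mapped into its interior by $L^{q_k}$, and the other by $L^{-q_k}$. Observing a fine pseudo-orbit once every $q_k$ steps, we obtain (B2).

A sufficiently fine chain in $D$ visits the discs of $\widehat\Delta_k$ cyclically. Extend it so that it splits into pieces of length $q_k$ starting in $\Delta_k$. Each piece is $2\eps_k$-close to the orbit of a point of $F_k$. An orbit of the horseshoe that visits the corresponding discs $Q_i'$ traces the chain within $3\eps_k$. This proves (B3).

A minimal set disjoint from $D$ is either a fixed point outside $\Delta_0$, or lies in some $\widehat\Delta_k\setminus\widehat\Delta_{k+1}$. In the latter case, in the model coordinates, it meets a fixed ring or the disc $|x|\le\frac12$ with the interiors of the $m$ permuted discs removed. Each of these regions is connected, carries an area-preserving return map, and contains a spot. This proves (B4).

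\emph{Step 5: entropy.}
Coding the returns to $\Delta_k$ by points of $F_k$ shows that the entropy of $L|_D$ at scale $2\eps_k$ is at most $q_k^{-1}\log|F_k|$. By (c), $\htop(L|_D)\le\kappa$.

Conversely, suppose that $r$ open Bowen balls of length $\ell$ and radius $c/2$ cover $D$. They cover $\widehat\Delta_k$ for all large $k$, and then (a) gives $e^{\kappa q_k}<r^{\lceil q_k/\ell\rceil}$. Letting $k\to\infty$ gives $\log r\ge\kappa\ell$. So $\htop(L|_D)=\kappa$.

An ergodic measure on $\widehat\Delta_k\setminus\widehat\Delta_{k+1}$ has entropy at most $q_k^{-1}\lceil\log_2|F_k|\rceil\htop(g_*)$. This is bounded in $k$ by (c), so $\htop(L)<\infty$.
\end{proof}

\subsection{Smooth blocks of positive entropy}

We first flatten the radial coordinate at a fixed point. This is a known device for gluing smooth actions; compare \cite{Pa}. Let $\varrho(s)=\exp(-e^{1/s})$ for $s>0$.

\begin{lemma}\label{l:flat}
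Let $G$ be a germ of a $C^\infty$ diffeomorphism of $(\R^n,0)$, and let $A=DG(0)$. In the coordinates $(s,\theta)$ given by $x=\varrho(s)\theta$, $|\theta|=1$, the map $G$ extends smoothly to $s=0$. There it agrees to infinite order with $(s,\theta)\mapsto(s,A\theta/|A\theta|)$.
\end{lemma}

\begin{proof}
Write $G(r\theta)=r\,c(r,\theta)\,a(r,\theta)$, where $c>0$ and $|a|=1$. Both $c$ and $a$ are smooth up to $r=0$. The new coordinates of the image are $\theta'=a(\varrho(s),\theta)$ and
\[
s'=\frac{s}{1+s\log\bigl(1-e^{-1/s}\log c(\varrho(s),\theta)\bigr)}.
\]
The functions $\varrho(s)$ and $e^{-1/s}$ are flat at $0$.
\end{proof}

\begin{proposition}\label{p:blow}
There is a pre-block $(G,P)$ with $\htop(G|_P)>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the map.}
The matrix $A=\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$ has eigenvalues $\lambda^{\pm1}$, where $\lambda=3+2\sqrt2$, and orthogonal eigendirections. It fixes the four points of the set $Z=\{z\in\bbT^2:2z=0\}$. Scale the flat metric so that the discs of radius $10\lambda$ about these points are embedded and disjoint. In each disc use eigencoordinates, so that $A(u,v)=(\lambda u,v/\lambda)$, and polar coordinates $(r,\theta)$.

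Let $a$ be the induced map on directions. Its sinks are the horizontal directions and its sources are the vertical ones. The \emph{phase}
\[
\tau(\theta)=\tfrac12\log_\lambda|u/v|\in[-\infty,\infty]
\]
is a coordinate on each open quadrant of directions, and $\tau(a\theta)=\tau(\theta)+1$.

Let $X$ be obtained from $\bbT^2$ by replacing each point of $Z$ with its circle of directions. The involution $-\id$ acts freely on $X$, and the quotient $P$ is a sphere with four holes. Let $G$ denote the map induced by $A$ on $X$ and on $P$. Near the boundary we use the smooth coordinates $(s,\theta)$, where $r=\varrho(s)$.

Attach to each boundary circle of $P$ a collar $-2\le s\le0$, on which
\[
G(s,\theta)=(\gamma(s),a_s(\theta)).
\]
Here $a_s$ is a smooth isotopy of $\R/\pi\Z$, equal to $a$ for $s\ge-\frac12$ and to $\id$ for $s\le-1$. Cap the collars by discs on which $G=\id$, and place $\infty$ in one of the caps. By Lemma~\ref{l:flat}, $G$ is a $C^\infty$ diffeomorphism of $\bbS^2$.

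The choice of $\gamma$ gives (B2), and together with Lemma~\ref{l:drift} it gives (B4). The map $G$ is transitive on $X$ and on $P$. Moreover, $G|_P$ factors onto the map induced by $A$ on $\bbT^2/\pm$, which has entropy $\log\lambda$.

Fine chains and their tracing orbits lift from $P$ to $X$, so from now on we work in $X$. Consider a pseudo-orbit that starts at $(u,v)=(0,1)$ and descends the vertical axis. It then jumps to a boundary point with an almost vertical direction in an open quadrant, and follows the orbit of that point forever. A tracing point in $X$ would have $v\ne0$ and would stay in the chart forever, which forces $u=0$. Its direction would then always be vertical, whereas the pseudo-orbit passes through a phase in $[0,1]$. This proves (B1).

\emph{Step 2: the perturbation.}
It remains to prove (B3$'$). Given $\eps$, we choose small parameters in the order
\[
\beta,\quad \rho,\quad \eta,\quad r_1,\quad \delta,
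\]
with $1/\beta\in\Z$. Constants in $O(\cdot)$ depend only on $A$. The symbol $o(1)$ denotes a quantity that tends to $0$ with $\delta$, uniformly over all chains, when the other parameters are fixed.

Let $w\colon\R\to\R$ be smooth and vanish on $\beta\Z$ and outside $[3\beta,1-3\beta]$. In each interval $[l\beta,(l+1)\beta]\subset[3\beta,1-3\beta]$, let it take the value $-1$ and, later, the value $1$. Let $\chi(s)\ge0$ be a bump function, equal to $1$ near $0$, supported so close to $0$ that $r<\rho/2$ on its support in $X$. Define
\[
\varphi(s,\theta)=\bigl(s+\eta\chi(s)w(\tau(\theta)),\ \theta\bigr).
\]
This map commutes with $-\id$, so it is defined on $\bbS^2$. It is supported near $\partial P$ and tends to $\id$ in $C^\infty$ as $\eta\to0$.

\emph{Step 3: deep visits.}
Let $(x_i)$ be a $\delta$-chain in $X$. By transitivity we may extend it so that both ends lie outside the discs $r\le2$. Its projection to $\bbT^2$ is $o(1)$-traced by an orbit $(z_i)$ of $A$.

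A \emph{visit} is a maximal interval of times $[e,e']$ during which $z_i=(u_i,v_i)$ lies in a disc $r\le1$. It is \emph{deep} if $r(z_i)<\rho$ at some time. In a deep visit,
\begin{equation}\label{e:visit}
|u_e|,\ |v_{e'}|<\rho,\qquad |v_e|,\ |u_{e'}|>\frac1{2\lambda},\qquad |u_iv_i|<\rho^2 .
\end{equation}
The directions $\theta_i$ of the points $x_i$ form an $o(1)$-pseudo-orbit of $a$. It starts almost vertical and ends almost horizontal. Let $t$ be the first time in the visit with $\sigma:=\tau(\theta_t)\ge0$. Then $\sigma\le1+o(1)$. So $\theta_t$ lies in a fixed compact set of directions that are attracted to a sink in the future and to a source in the past. Therefore
\begin{equation}\label{e:angle}
d(\theta_i,a^{i-t}\theta_t)=o(1)\qquad(e\le i\le e').
\end{equation}
Comparing at the times $e$ and $e'$, we see that $\theta_t$ and $z_t$ lie in the same quadrant. The two coordinates of the projection of $x_t$ are comparable, so \eqref{e:visit} gives $r(z_t)=O(\rho)$. Consequently,
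\begin{equation}\label{e:time}
\lambda^{t-e'}\le2\lambda|u_t|=O(\rho),\qquad \lambda^{e-t}\le2\lambda|v_t|=O(\rho).
\end{equation}

To each deep visit we attach an interval $J=[\tau^-,\tau^+]$ within $6\beta$ of $\sigma$.
\begin{itemize}
\item[(i)] If $r(z_t)\ge r_1$, then $\tau(z_t)=\sigma+o(1)$. Put $l=\lfloor\sigma/\beta\rfloor$ and $J=[(l-1)\beta,(l+2)\beta]$. Then $w(\tau^\pm)=0$, and $\tau(z_t)\in J$ is at least $\beta/2$ away from both endpoints.
\item[(ii)] If $r(z_t)<r_1$, choose $J\subset[3\beta,1-3\beta]$ with $w(\tau^\pm)=\pm1$.
\end{itemize}
In both cases $w$ vanishes on $J+m$ for every integer $m\neq0$.

\emph{Step 4: the tracing orbit.}
Index the deep visits by $j$, with times $t_j$ and intervals $J_j$. We introduce unknowns
\[
(\tau_j,\xi_j,\zeta_j)\in J_j\times[-K\rho,K\rho]^2,
\]
where the constant $K$, depending only on $A$, is fixed below. In eigencoordinates put
\[
z_i'=z_i+\Bigl(-\sum_{t_j>i}\lambda^{i-t_j}\xi_j,\ \sum_{t_j\le i}\lambda^{t_j-i}\zeta_j\Bigr).
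\]
Then $z_i'=Az_{i-1}'$, except that $z_{t_j}'=Az_{t_j-1}'+(\xi_j,\zeta_j)$. We have $|z_i'-z_i|=O(K\rho)$ for all $i$. By \eqref{e:time}, this improves to $O(K\rho^2)$ outside the deep visits.

Let $U_j$ be the $u$-coordinate of $z_{t_j}'$, and let $V_j$ be the $v$-coordinate of $Az_{t_j-1}'$. Only later jumps affect $U_j$, and only earlier jumps affect $V_j$. So \eqref{e:time} gives
\[
U_j=u_{t_j}(1+O(K\rho)),\qquad V_j=v_{t_j}(1+O(K\rho)).
\]
On the ray of phase $\tau_j$ in the quadrant of $z_{t_j}$, let $z_j^-$ be the point with $v=V_j$, and let $z_j^+$ be the point with $u=U_j$. When $K\rho$ is small, both points have $r=O(r(z_{t_j}))=O(\rho)$, with constants independent of $K$. We can therefore fix $K$ so that $|z_j^+-z_j^-|<K\rho$ for all small $\rho$. Moreover,
\begin{equation}\label{e:ratio}
\frac{r(z_j^-)}{r(z_j^+)}=\lambda^{2\tau_j}\frac{|V_j|}{|U_j|}
=\lambda^{2(\tau_j-\tau(z_{t_j}))}(1+O(\rho)).
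\end{equation}
We solve, for all $j$ simultaneously, the equations
\begin{align}
(\xi_j,\zeta_j)-(z_j^+-z_j^-)&=0,\label{e:one}\\
s(z_j^-)+\eta\chi(s(z_j^-))w(\tau_j)-s(z_j^+)&=0.\label{e:two}
\end{align}
The two components of \eqref{e:one} have the sign of $\xi_j$, respectively $\zeta_j$, on the faces where that variable equals $\pm K\rho$.

The left side of \eqref{e:two} has the sign $\pm$ on the face $\tau_j=\tau^\pm$. In case (i) this follows from $w(\tau^\pm)=0$ and \eqref{e:ratio}, since $\rho$ is much smaller than $\beta$. In case (ii) we choose $r_1$ so small that $\chi=1$ and $0<s<\eta$ at both points $z_j^\pm$, and then the middle term decides the sign.

The Poincar\'e--Miranda theorem now gives a solution. By \eqref{e:one}, $Az_{t_j-1}'=z_j^-$ and $z_{t_j}'=z_j^+$. By \eqref{e:two}, $\varphi(z_j^-)=z_j^+$. At the other times $i$ of the $j$th deep visit, $z_i'$ has phase $\tau_j+i-t_j$, where $w$ vanishes. Outside the deep visits, $z_i'$ is more than $\rho/2$ away from $Z$. So $(z_i')$ is an orbit of $\varphi\circ G$ in the interior of $X$.

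The positions of $z_i'$ and $x_i$ in $\bbT^2$ differ by $O(\rho)+o(1)$. In a visit that is not deep, their directions differ by $O(\rho)+o(1)$. In a deep visit they differ by $O(\beta)+o(1)$, by \eqref{e:angle} and $|\tau_j-\sigma|\le6\beta$. Position and direction together determine a point of the compact space $X$. Hence $(z_i')$ $\eps$-traces $(x_i)$ when the parameters are small.
\end{proof}

\subsection{Spots in every chain component}

Call a homeomorphism \emph{spotted} if it has finitely many spots, with disjoint cycles, such that every chain component meets one of them.

\begin{proposition}\label{p:smoothspots}
On a closed smooth manifold of dimension at least two, the spotted $C^\infty$ diffeomorphisms, with smooth spots, are $C^0$-dense in $\Diff^\infty(M)$.
\end{proposition}

\begin{proof}
Start with a diffeomorphism $g$ as in (R1), and choose a periodic orbit $O$ in each basic set. If $O$ has period $q$, choose a small chart $\psi_0$ centered at one of its points, and put $\psi_i=g^i\psi_0$ for $0\le i<q$. In all these charts, let $\pi$ be one and the same radial map with the following properties:
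\begin{itemize}
\item it collapses the closed unit ball to $0$, and maps its complement diffeomorphically onto the complement of $0$;
\item it is the identity for $|x|\ge2$;
\item $\pi(t\theta)=\varrho(t-1)\theta$ for $t$ slightly greater than $1$.
\end{itemize}
Extend $\pi$ by the identity. Outside the collapsed balls put $f=\pi^{-1}g\pi$.

On the balls, let $f$ be the identity in coordinates from chart $i$ to chart $i+1$, for $i<q-1$. From chart $q-1$ to chart $0$, let
\[
f(t\theta)=t\,A_t\theta/|A_t\theta|.
\]
Here $A_t$ is a smooth path in $GL_n(\R)$. It equals the derivative at $0$ of the return map for $t$ near $1$, and the identity or an orthogonal reflection for $t\le\frac12$. By Lemma~\ref{l:flat}, $f$ is a $C^\infty$ diffeomorphism. It satisfies $\pi f=g\pi$, and it is $C^0$-close to $g$ if the charts are small.

The central ball $t\le\frac12$ consists of periodic points and contains a spot. The return map preserves $t$, so fine chains can change $t$ at will. Hence every point of $\pi^{-1}(O)$ is chain related to the central ball.

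Finally, let $x\in CR(f)$ lie outside the collapsed balls. Then $\pi(x)$ belongs to a basic set, with chosen orbit $O$. By (R1), arbitrarily near $x$ there are points whose forward orbits converge to $\pi^{-1}(O)$, and points whose backward orbits do so. Thus $x$ is chain related to $\pi^{-1}(O)$.
\end{proof}

Homeomorphisms cannot always be approximated by diffeomorphisms, so the topological case needs another argument. We merge components by an infinite sequence of perturbations. The limit may be noninvertible, and we repair this with (R2), as in the Brown--Barge--Martin construction \cite{BM}.

Let $N$ be a compact manifold of dimension $n\ge2$. A \emph{good cover} of $N$ is a finite cover by connected open sets which is a union of $n+1$ subfamilies, each consisting of pairwise disjoint sets. Good covers of arbitrarily small mesh exist, by \cite{Os} and local connectedness.

Let $\Sigma\subset\partial N$ be a compact set of periodic points of $g\in\Homeo(N)$. We say that \emph{$P(g,\delta)$ holds} if for each $x\in CR(g)$ some $\delta$-cycle passes within $\delta$ of $x$ and within $\delta$ of $\Sigma$.

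\begin{lemma}\label{l:connect}
Suppose that $P(g,\delta)$ holds, and that every set of diameter at most $3\delta$ lies in a member of the good cover $\cW$. For every $\eta>0$ there is $g'\in\Homeo(N)$, equal to $g$ on $\partial N$, such that:
\begin{enumerate}
\item $d(g',g)\le2(n+1)\mesh\cW$;
\item if $g'(x)\ne g(x)$, then some $\eta$-chain of $g'$ starts within $\eta$ of $x$, passes within $\eta$ of $\Sigma$, and afterwards ends at $g'(x)$;
\item $P(g',2\eta)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the cycle given by $P(g,\delta)$, and splice into it very fine cycles through $x$ and through a point of $\Sigma$. This shows that every $x\in CR(g)$ lies on a $3\delta$-cycle that meets $\Sigma$.

Call $W\in\cW$ \emph{active} if it contains both $g(x_i)$ and $x_{i+1}$ for some step of a $3\delta$-cycle meeting $\Sigma$. Write $y\approx z$ if $y\in W$ and $z\in W'$, where $W$ and $W'$ are active and intersect. A \emph{$\approx$-chain} is a finite sequence with $g(x_i)\approx x_{i+1}$. Every $3\delta$-cycle meeting $\Sigma$ is a $\approx$-chain.

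Choose finitely many pairs $p_l\approx q_l$ such that, whenever $y\approx z$, some $l$ satisfies
\[
d(g^{-1}p_l,g^{-1}y)<\eta/2,\qquad d(q_l,z)<\eta/2.
\]
For each $l$ choose a point $o_l$ in the corresponding intersection $W\cap W'$. We may take all these points distinct and in $\interior N$.

In a connected open manifold of dimension at least two, the compactly supported homeomorphisms act transitively on ordered finite sets of any given size. Treating one subfamily of $\cW$ at a time, we first move every $p_l$ to $o_l$, and then every $o_l$ to $q_l$. This gives a homeomorphism $\varphi$ with $\varphi(p_l)=q_l$. It is a product of $2(n+1)$ homeomorphisms, each supported in $\interior N$ and in a disjoint union of active members. Put $g'=\varphi g$. Then (1) holds.

Replacing each $x_i$ by a suitable $g^{-1}p_l$ moves it by less than $\eta/2$. It turns a $\approx$-chain into an $\eta$-chain of $g'$ with the same last point, and a closed $\approx$-chain into an $\eta$-cycle.

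Suppose that $g'(x)\ne g(x)$. The factors of $\varphi$ give active members $W_1,\dots,W_m$, with consecutive ones intersecting, such that $g(x)\in W_1$ and $g'(x)\in W_m$. Cut the cycle that makes $W_j$ active at its step in $W_j$. We get a $\approx$-chain that meets $\Sigma$ and runs from some $b_j\in W_j$ to some $a_j$ with $g(a_j)\in W_j$. Then
\[
x,\ b_1,\dots,a_1,\ \dots,\ b_m,\dots,a_m,\ g'(x)
\]
is a $\approx$-chain. This proves (2).

Let $x\in CR(g')$. If $x\in CR(g)$, convert the $3\delta$-cycle through $x$ and $\Sigma$. Otherwise, every sufficiently fine $g'$-cycle through $x$ contains a point $x_i$ with $g'(x_i)\ne g(x_i)$. Replace $x_i$ by the chain given by (2), with its last point omitted. The result is a $2\eta$-cycle as required in (3).
\end{proof}

\begin{proposition}\label{p:topspots}
On a compact manifold $M$ of dimension at least two, the spotted homeomorphisms are dense in $\Homeo(M)$.
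\end{proposition}

\begin{proof}
Let $\mathcal U\subset\Homeo(M)$ be open and nonempty. Fix a good cover $\cW$ of $M$ of small mesh, and $\delta_0>0$ such that sets of diameter at most $3\delta_0$ lie in its members. Fix also a finite cover of $M$ by connected open sets $O_i$ of diameter less than $\delta_0$.

\emph{Step 1: initial spots.}
Consider the pairs $(g,Z)$ in which $g\in\mathcal U$ and $Z$ is a finite union of disjoint spot cycles of $g$. We require that each ball of $Z$ be contained in, or disjoint from, each $W\in\cW$. Any spot can be shrunk to meet this requirement, because $\bigcup_W\partial W$ is nowhere dense. Choose a pair $(g_0,Z)$ for which $Z$ meets as many sets $O_i$ as possible. Put
\[
N=M\setminus\interior Z,\qquad\Sigma=\partial Z.
\]

We claim that every component of $g_0|_N$ comes within $\delta_0$ of $\Sigma$. If one does not, it contains a recurrent point lying in a set $O_i$ disjoint from $Z$. Near that point there is $x\in\interior M$ with some $g_0^q(x)$, $q\ge1$, very close to $x$. If $x$ is not periodic, compose with a small homeomorphism, supported in $O_i\cap\interior M$, that sends $g_0^q(x)$ to $x$ and fixes the intermediate iterates. Now (R3) creates a spot in $O_i$ without affecting $Z$. This contradicts maximality.

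So $P(g_0|_N,\delta_0)$ holds. The sets $W\cap N$ are connected, and they form a good cover $\cW_0$ of $N$.

\emph{Step 2: merging.}
Choose good covers $\cW_k$ of $N$, for $k\ge1$, with a small sum of meshes. Choose $\delta_k\to0$ such that sets of diameter at most $3\delta_k$ lie in members of $\cW_k$. Apply Lemma~\ref{l:connect} repeatedly, with $\eta=\delta_{k+1}/2$, to obtain maps $g_k$ satisfying $P(g_k,\delta_k)$. They converge uniformly to a map $F\colon N\to N$ close to $g_0$.

Let $x\in CR(F)$ and fix $k$. If $x\in CR(g_k)$, then $P(g_k,\delta_k)$ gives a cycle passing near $x$ and near $\Sigma$. Otherwise, every sufficiently fine $F$-cycle through $x$ contains a point $x_i$ with $F(x_i)\ne g_k(x_i)$. Then $g_{j+1}(x_i)\ne g_j(x_i)$ for some $j\ge k$, and we splice in the chain given by Lemma~\ref{l:connect}(2) at stage $j$.

In both cases we obtain a cycle for $F$ whose errors, and whose distances from $x$ and from $\Sigma$, tend to $0$ as $k\to\infty$. Hence every component of $F$ meets $\Sigma$.

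\emph{Step 3: invertibility.}
Extend $F$ by $g_0$ on $Z$. It is a uniform limit of homeomorphisms of $M$, and each of its components contains a cycle of balls of $Z$. Since $F(N)\subset N$, the projection $\pi_0\colon\varprojlim(M,F)\to M$ is a homeomorphism over $\interior Z$. Smaller spots therefore lift to spots of the natural extension $\widehat F$. By (R2), every component of $\widehat F$ contains one of them.

By (R2) again, there is a homeomorphism $H$ arbitrarily close to $\pi_0$. Since $\pi_0\widehat F=F\pi_0$, the spotted homeomorphism $H\widehat FH^{-1}$ is arbitrarily close to $F$. As $\mathcal U$ and the meshes were arbitrary, density follows.
\end{proof}

\subsection{Insertion and density}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
By Proposition~\ref{p:topspots} or Proposition~\ref{p:smoothspots}, it suffices to perturb a spotted map $g$. Let $B$ be one of its spots, of period $q$. We may shrink $B$ as much as we like. Choose an $n$-dimensional block $(L,D_0)$ as follows, using Lemma~\ref{l:raise} when $n\ge3$.
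\begin{itemize}
\item For Theorem~\ref{A}, use Proposition~\ref{p:tower} with entropy $q\kappa$.
\item For Theorem~\ref{B}(1), use Proposition~\ref{p:circle}.
\item For Theorem~\ref{B}(2), use Proposition~\ref{p:blow}.
\end{itemize}
Rescale the block so that its supporting ball is a smaller concentric ball $B'\subset\interior B$. Put
\[
f=L\circ g,\qquad D=\bigcup_{i=0}^{q-1}f^i(D_0).
\]
Then $f$ is close to $g$, and $f^q=L$ on $B$. In the setting of Theorem~\ref{B}, $f$ is a $C^\infty$ diffeomorphism. Conditions (B1)--(B3) and minimality pass to the cyclic extension $D$. The entropies on $D$ and on $\widehat B$ are those of $L|_{D_0}$ and $L$ divided by $q$.

It remains to check (B4). The set $S=\widehat B\setminus\interior\widehat{B'}$ is a cycle of connected sets of periodic points, and it contains a spot of $f$. So it lies in one obstructed component. Let $Y$ be a minimal set disjoint from $D$.

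Suppose first that $Y\subset\widehat B$. The obstructed $L$-component of $Y\cap B$ either lies in $\interior B'$ or contains the exterior of $B'$. In the first case it gives an obstructed component of $f$, because orbits near it stay in $\widehat B$. In the second case $Y$ is chain related to $S$.

Suppose now that $Y\cap\widehat B=\emptyset$. Then $Y$ lies in a component $C$ of $g$. If $C$ misses $\widehat B$, it is chain transitive for $f$ too, and it contains one of the other spots. If $C$ meets $\widehat B$, take fine $g$-chains from $Y$ to $\widehat B$ and back. Cut them at the first entrance to $\widehat B$ and at the last exit from it, respectively. The cut points are close to $\partial\widehat B$, so these are $f$-chains between $Y$ and $S$.

In every case the component of $Y$ is obstructed. Proposition~\ref{p:crit} completes the proof.
\end{proof}

\section{Part II: Rigidity on surfaces}

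In \cite[\S3]{OR}, ambient shadowing is upgraded to intrinsic shadowing when the component is locally maximal. It is enough that the component contain a locally maximal set.

\begin{lemma}\label{l:iso}
Let $C$ be a chain component with ambient shadowing. If $C$ contains a nonempty compact invariant set $\Lambda$ that is locally maximal in $M$, then $C$ has intrinsic shadowing.
\end{lemma}

\begin{proof}
Let $\eps$ be so small that $\Lambda$ is the maximal invariant set in its closed $\eps$-neighborhood. Choose $\delta$ by ambient shadowing. Since $C$ is chain transitive, any $\delta$-chain in $C$ extends to a two-sided $\delta$-pseudo-orbit in $C$ whose two tails lie in $\Lambda$. A point $z$ that $\eps$-traces it satisfies $\alpha(z)\cup\omega(z)\subset\Lambda\subset C$. Hence $z\in C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Lemma~\ref{l:prop}, $C$ has ambient shadowing. By the variational principle, $C$ carries an ergodic measure of positive entropy. By (R4), $C$ meets the homoclinic class of a hyperbolic periodic orbit, and so contains that class. The periodic orbit is locally maximal, and Lemma~\ref{l:iso} applies.
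\end{proof}

\begin{remark}
Theorem~\ref{C} fails if differentiability is dropped at a single point. To see this, insert the block of Proposition~\ref{p:tower} into a surface diffeomorphism given by Proposition~\ref{p:smoothspots}. The resulting homeomorphism is a local $C^\infty$ diffeomorphism at all points but one, and it localizes shadowing on a minimal set of any prescribed finite entropy.
\end{remark}

\section{Open problems}

\begin{problem}
Is there a $C^1$ surface diffeomorphism that localizes shadowing on a component of positive entropy? By Lemma~\ref{l:iso}, such a component cannot contain a hyperbolic periodic orbit.
\end{problem}

\begin{problem}
Which minimal systems occur as $D$ in Theorem~\ref{A}? We prescribe the entropy but not the conjugacy class. In particular, our results do not decide whether every Cantor system occurs as $\Sh(f)$ on a manifold \cite[Problem~5]{OR}.
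\end{problem}

\end{document}
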